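\documentclass[12pt]{amsart}
\usepackage[scale=0.84]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\title[Quasi-stationarity for BPREs]{Quasi-stationary distributions and Yaglom limits of branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quasi-stationary distributions of a branching process $Z$ in an i.i.d.\ random environment, with no moment assumption beyond the finiteness of the offspring mean $m$. They exist if and only if $\EE[m^\theta]<1$ for some $\theta\in(0,1]$. When $\log m$ is non-lattice, there is exactly one for each admissible decay rate, and we determine all the domains of attraction. In particular, the Yaglom limit exists and does not depend on the initial population, which answers a question of Bansaye. In a lattice environment we show that the conditioned process can remember its initial size forever. The proofs go through a moment dual of $Z$, and can be interpreted in terms of a bidual chain $V$, obtained from this dual by a Siegmund duality.
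\end{abstract}

\maketitle

\section{Introduction}

A branching process in random environment (BPRE), as defined by Smith and Wilkinson \cite{SW}, describes a population whose offspring law is drawn afresh in each generation. Given these laws, the individuals reproduce independently. Write $Z_n$ for the size of generation $n$ and $m$ for the random mean of the offspring law. When the population is bound to die out, its state before extinction is described by the conditional laws
\begin{equation}\label{mun}
\mu_n:=\PP_\mu(Z_n\in\cdot\mid Z_n>0),
\end{equation}
where $\mu$ is the law of $Z_0$ and the environment is averaged. Their possible limits are the \emph{quasi-stationary distributions} (QSDs). The limit obtained from a deterministic initial size is called a \emph{Yaglom limit}.

In a constant subcritical environment the picture is classical. The Yaglom limit exists without any moment condition (Joffe \cite{Joffe}; Heathcote, Seneta and Vere-Jones \cite{HSV}). The other QSDs and their domains of attraction were studied in \cite{SV,RV}, and a full description of the QSDs is given in Maillard \cite{Maillard}.

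Less is known in a random environment. Yaglom limits have been obtained together with the exact asymptotics of the survival probability, one regime at a time. The strongly, intermediately and weakly subcritical regimes, in which $\EE[m\log m]$ is respectively negative, zero and positive, were treated by Geiger, Kersting and Vatutin \cite{GKV}. The assumptions were relaxed in \cite{ABKV1,ABKV2}, and a further regime was treated by Bansaye and Vatutin \cite{BV}; see the monograph \cite{KV}. These results require moment conditions on the offspring laws and, outside the first regime, regularity conditions on $\log m$. Bansaye \cite{Bansaye} studied the process started from $k$ individuals. He proved that the Yaglom limit does not depend on $k$ in the first two regimes, and left the question open in the weakly subcritical one. In that regime several ancestors keep descendants under the conditioning, so the problem does not reduce to $k=1$. To our knowledge, neither the set of QSDs nor their domains of attraction have been determined.

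We address these questions by moment duality, and interpret them with a construction of Foucart \cite{Foucart}. To study logistic continuous-state branching processes, he takes the Siegmund dual of their Laplace dual, and reads extinction and explosion from the resulting \emph{bidual} diffusion. For a BPRE the same two steps give
\begin{equation}\label{diagram}
Z\ \overset{\text{moment dual}}{\longleftrightarrow}\ U\ \overset{\text{Siegmund dual}}{\longleftrightarrow}\ V .
\end{equation}
The chain $U$ iterates random concave maps of $[0,1]$; up to a reflection it is the dual process of \cite{SW}. The chain $V$ iterates the inverse maps, and is sent to $\infty$ when the inverse is undefined. They lead to the identity
\begin{equation}\label{key}
\EE_k\big[(1-x)^{Z_n}\big]=\int_0^1k(1-v)^{k-1}\,\PP(V_n>x\mid V_0=v)\,\dd v .
\end{equation}
Extinction of $Z$ thus becomes explosion of $V$, and a QSD of $Z$ becomes a QSD of $V$. The proofs work with $U$ and use two facts, which read as follows for $V$. Near $0$, the chain $\log V$ is close to a random walk with steps $-\log m$. Moreover, the laws of $V$ that occur have concave distribution functions, and this regularity replaces the moment conditions.

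We classify the QSDs in Theorem \ref{thm:qsd}, by comparing each of them with the Green function of $V$ reflected at a low level. The domains of attraction are found in Theorem \ref{thm:doa}, through a ratio limit theorem that needs only the exponential order of the survival probability. Corollary \ref{cor:yaglom} and Theorem \ref{thm:lattice} answer Bansaye's question: the limit does not depend on $k$ if $\log m$ is non-lattice, and this can fail otherwise.

Besides \cite{Foucart}, we borrow three ideas. Inverse maps were used to relate invariant measures to harmonic functions by Deroin, Kleptsyn, Navas and Parwani \cite{DKNP}. Our construction of QSDs by weighted sums is a variant of Patterson's \cite{Patterson}. Proving a ratio limit theorem by exchanging short patterns goes back to Kesten \cite{Kesten}; see also Kingman and Orey \cite{KO}.

Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:main} contains the statements. Section \ref{sec:GW} compares them with the case of a constant environment. They are proved in Section \ref{sec:proofs}, from two theorems on random concave maps that are established separately in Section \ref{sec:concave}.

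\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notations.} We write $\NN=\{1,2,\dots\}$ and $e_\theta(x)=x^\theta$, and we set $\bar\mu(k)=\mu(\{k,k+1,\dots\})$ for a law $\mu$ on $\NN$. Convergence of laws on $\NN$ is in total variation. We use the conventions $0^0=1$ and $\log0=-\infty$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{BPREs}
Let $\xi$ be a random probability measure on $\{0,1,2,\dots\}$, with generating function $f$ and mean $m$. Our only standing assumptions are
\begin{equation}\label{standing}
0<m<\infty\ \text{ a.s.}\qquad\text{and}\qquad\PP\big(\xi(\{0,1\})<1\big)>0 .
\end{equation}
The second one says that an individual can have two children or more. The environment $(\xi_n)_{n\ge1}$ is a sequence of independent copies of $\xi$, with generating functions $f_n$ and means $m_n$. Given the environment and $Z_0,\dots,Z_{n-1}$, the variable $Z_n$ is a sum of $Z_{n-1}$ independent variables of law $\xi_n$. Under $\PP_\mu$, $Z_0$ has law $\mu$ and is independent of the environment. Set $M_n=m_1\cdots m_n$ and
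\[
\kappa(\theta):=\EE[m^\theta]\in(0,\infty],\qquad\gamma:=\inf_{0\le\theta\le1}\kappa(\theta)\le1 .
\]
Suppose that $\gamma<1$. Then $\kappa$ is lower semicontinuous, and strictly convex where it is finite. The infimum is therefore attained at a unique point $\alpha_*\in(0,1]$. On $[0,\alpha_*]$ the function $\kappa$ is continuous and strictly decreasing, so it maps $(0,\alpha_*]$ bijectively onto $[\gamma,1)$. One has $\alpha_*=1$ in the strongly and intermediately subcritical regimes, and $\alpha_*<1$ in the weakly subcritical regime.

\subsection{Terminology}
A law $\nu$ on $\NN$ is a QSD with \emph{rate} $\rho$ if $\PP_\nu(Z_1=k)=\rho\,\nu(k)$ for all $k\in\NN$. Under \eqref{standing}, every rate lies in $(0,1)$. Indeed, $\rho=1$ would force $\xi(\{0\})=0$ a.s. Then $Z_1\ge Z_0$, with strict inequality with positive probability, and $\nu$ cannot be stationary.

We call $\log m$ \emph{arithmetic} if it takes its values in $b\mathbb Z$ for some $b>0$, and \emph{lattice} if it takes its values in $a+b\mathbb Z$ for some $a\in\mathbb R$ and $b>0$. Let
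\[
\cD:=\bigcup_{j\ge1}\big\{s'-s:\ s\in\operatorname{supp}(\log M_j),\ s'\in\operatorname{supp}(\log M_{j+1})\big\}.
\]
If $\Sigma$ is the support of $\log m$, then $\cD$ contains every sum of a point of $\Sigma$ and an element of the group generated by $\Sigma-\Sigma$. Hence $\cD$ is dense in $\mathbb R$ if $\log m$ is non-lattice, and $\cD$ contains numbers of both signs if $m$ is not a.s.\ constant.

\subsection{Concave functions and the dual chain}
Let $\cC$ be the set of continuous, concave, nondecreasing functions $h$ on $[0,1]$ with $h(0)=0<h(1)$. For $h\in\cC$ and $z,z'\in(0,1]$,
\begin{equation}\label{concave}
h(z')/h(z)\ \text{ lies between }1\text{ and }z'/z .
\end{equation}
To a law $\mu$ on $\NN$ we associate
\[
H_\mu(x):=\sum_{k\ge1}\mu(k)\big(1-(1-x)^k\big),\qquad x\in[0,1].
\]
This function belongs to $\cC$ and determines $\mu$. It is the distribution function of the minimum of a $\mu$-distributed number of independent uniform variables. The continuity theorem for generating functions reads as follows: if $H_{\mu^{(j)}}\to h$ on $(0,1]$ and $h(0+)=0$, then $h=H_\nu$ for a law $\nu$ on $\NN$, and $\mu^{(j)}\to\nu$.

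Set $\varphi(x)=1-f(1-x)$, and define $\varphi_n$ from $f_n$ in the same way. The map $\varphi$ belongs to $\cC$ and is strictly increasing. As $x$ decreases from $1$ to $0$, the ratio $\varphi(x)/x$ increases from $\varphi(1)$ to $m$. The dual chain and its transition operator are
\[
U_0(x)=x,\qquad U_n(x)=\varphi_n\big(U_{n-1}(x)\big),\qquad\cP h(x)=\EE\big[h(\varphi(x))\big].
\]
Each map $U_n$ belongs to $\cC$, the operator $\cP$ preserves $\cC$, and
\begin{equation}\label{linear}
xU_n(1)\le U_n(x)\le xM_n,\qquad\cP e_\theta\le\kappa(\theta)e_\theta .
\end{equation}

\subsection{Deny's theorem}
We shall use the following case of the main result of \cite{Deny}.

\begin{theorem}[Deny]\label{thm:deny}
Let $\sigma$ be a finite positive measure on $\mathbb R$, and let $\mathbb G\neq\{0\}$ be the closed subgroup generated by its support. Let $G:\mathbb G\to[0,\infty)$ be continuous and satisfy $G(y)=\int G(y+z)\,\sigma(\dd z)$ for all $y\in\mathbb G$. Then $G(y)=\int e^{\theta y}\pi(\dd\theta)$ on $\mathbb G$, for a positive measure $\pi$ carried by $\{\theta\in\mathbb R:\int e^{\theta z}\sigma(\dd z)=1\}$.
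\end{theorem}

\section{Main results}\label{sec:main}

We begin by identifying the Siegmund dual \cite{Siegmund} of $U$. Extend the inverse of $\varphi$ by setting $\varphi^{-1}(v)=\infty$ for $v\in(\varphi(1),\infty]$. The \emph{bidual chain} takes its values in $(0,1]\cup\{\infty\}$ and is defined by
\[
V_n=\varphi_n^{-1}(V_{n-1}),
\]
with $V_0$ independent of the environment. For $y\in(0,1)$, the bidual chain \emph{reflected at $y$} is defined by $V^y_0=y$ and $V^y_n=\max\{y,\varphi_n^{-1}(V^y_{n-1})\}$.

\begin{proposition}\label{prop:bidual}
Let $n\ge0$, $x,v\in(0,1]$ and $y\in(0,1)$. Then
\begin{align}
\PP(V_n\le x\mid V_0=v)&=\PP\big(U_n(x)\ge v\big),\label{siegmund}\\
\PP(V^y_n<x)&=\PP\big(U_i(x)>y\text{ for all }0\le i\le n\big).\label{reflected}
\end{align}
If $V_0$ has distribution function $H_\mu$, then
\begin{equation}\label{transfer}
\PP(V_n\le x)=\cP^nH_\mu(x)=\EE_\mu\big[1-(1-x)^{Z_n}\big]=\PP_\mu(Z_n>0)\,H_{\mu_n}(x).
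\end{equation}
\end{proposition}

Taking $\mu=\delta_k$ gives \eqref{key}. The consequences of \eqref{transfer} are collected in Table \ref{table}.

\begin{table}[htpb]
\begin{tabular}{|c|c|c|}
\hline
$Z$ & $U$ & $V$\\
\hline
initial law $\mu$ & test function $H_\mu$ & initial law $\dd H_\mu$\\
\hline
$\PP_\mu(Z_n>0)$ & $\cP^nH_\mu(1)$ & $\PP(V_n<\infty)$\\
\hline
$\nu$ is a QSD with rate $\rho$ & $\cP H_\nu=\rho H_\nu$ & $\dd H_\nu$ is a QSD with rate $\rho$\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{Correspondences between $Z$, $U$ and $V$.}\label{table}
\end{table}

\begin{theorem}[Quasi-stationary distributions]\label{thm:qsd}\
\begin{itemize}
\item[i)] The process $Z$ has a QSD with rate $\rho$ if and only if $\gamma\le\rho<1$. In particular, it has a QSD if and only if $\gamma<1$.
\item[ii)] Let $\gamma<1$ and $\alpha\in(0,\alpha_*]$. If $\log m$ is non-arithmetic, or if $\alpha=1$, there is exactly one QSD $\nu_\alpha$ with rate $\kappa(\alpha)$. When $\alpha<1$, its tail $\bar\nu_\alpha$ is regularly varying with index $-\alpha$.
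\end{itemize}
\end{theorem}

In a non-arithmetic environment the QSDs therefore form the one-parameter family $(\nu_\alpha)_{0<\alpha\le\alpha_*}$. The next theorem says which initial laws are attracted by each of them.

\begin{theorem}[Domains of attraction]\label{thm:doa}
Let $\gamma<1$ and $\alpha\in(0,\alpha_*]$. Assume that $\log m$ is non-lattice, or else that $\alpha=1$ and $m$ is not a.s.\ constant. For a law $\mu$ on $\NN$, the following are equivalent:
\begin{itemize}
\item[a)] $\PP_\mu(Z_n\in\cdot\mid Z_n>0)\to\nu_\alpha$;
\item[b)] $\PP_\mu(Z_n>0)^{1/n}\to\kappa(\alpha)$;
\item[c)] the tail of $\mu$ satisfies
\[
\lim_{k\to\infty}\frac{\log\bar\mu(k)}{\log k}=-\alpha\quad\text{if }\alpha<\alpha_*,\qquad\qquad
\limsup_{k\to\infty}\frac{\log\bar\mu(k)}{\log k}\le-\alpha_*\quad\text{if }\alpha=\alpha_* .
\]
\end{itemize}
In this case, $\PP_\mu(Z_{n+1}>0)/\PP_\mu(Z_n>0)\to\kappa(\alpha)$.
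\end{theorem}

\begin{remark}
Any law on $\NN$ that is a limit of \eqref{mun} is a QSD, by Lemma \ref{lem:limits} below. So if $\log m$ is non-lattice and $\mu$ satisfies c) for no $\alpha$, the conditional laws do not converge. If $\gamma=1$, they converge for no $\mu$. Conditions of the logarithmic type c) appear for Brownian motion with drift in Mart\'inez, Picco and San Mart\'in \cite{MPS}.
\end{remark}

\begin{corollary}[Yaglom's theorem in random environment]\label{cor:yaglom}
Assume that $\gamma<1$, and that $\alpha_*=1$ or $\log m$ is non-lattice. Then, for every $k\in\NN$,
\[
\PP_k(Z_n\in\cdot\mid Z_n>0)\longrightarrow\nu_{\alpha_*}.
\]
In particular, the Yaglom limit does not depend on $k$.
\end{corollary}

\begin{remark}
The corollary allows $\EE[m]=\infty$. It also allows $\alpha_*$ to be the endpoint of the interval on which $\kappa$ is finite, with no regularity of the tail of $m$. For a constant environment it gives back the theorem of \cite{Joffe,HSV}. Our method does not give the exact asymptotics of $\PP_k(Z_n>0)$ obtained under stronger assumptions in \cite{GKV,ABKV1,ABKV2,BV}.
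\end{remark}

When $\gamma<1$, the only case left out of Corollary \ref{cor:yaglom} is that of a lattice environment with $\alpha_*<1$. The conclusion can fail there, even with bounded offspring numbers and an aperiodic random walk $\log M_n$.

\begin{theorem}[Memory of the initial population]\label{thm:lattice}
Let $\xi$ be equal to $\delta_2$, $\delta_1$ and $\frac12(\delta_0+\delta_1)$ with respective probabilities $\frac16$, $\frac12$ and $\frac13$. The process is weakly subcritical, with $\alpha_*=\frac12$, and there exist $k,k'\in\NN$ such that
\[
\liminf_{n\to\infty}\big\|\PP_k(Z_n\in\cdot\mid Z_n>0)-\PP_{k'}(Z_n\in\cdot\mid Z_n>0)\big\|_{\mathrm{TV}}>0 .
\]
Moreover, $Z$ has at least two QSDs with rate $\gamma$.
\end{theorem}

\section{A remark on the case of a constant environment}\label{sec:GW}

When $\xi$ is deterministic with $m<1$, the chains $U$ and $V$ are the forward and backward orbits of a single map $\varphi$. The equation for a QSD with rate $m^\alpha$ is then Schr\"oder's equation $h\circ\varphi=m^\alpha h$. If $h_1$ solves it for $\alpha=1$, then $h_1^\alpha\,p(\log h_1)$ solves it for $\alpha$ whenever $p$ has period $\log m$. Such periodic factors produce infinitely many QSDs for each $\alpha<1$, see \cite{Maillard}. For $\alpha=1$ concavity rules them out, which explains the special role of this value in Section \ref{sec:main}.

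A non-lattice environment averages these factors away. It also smooths the tail of the initial law. In a constant environment, attraction to the QSD with transform $h_1^\alpha$ is governed by regular variation \cite{RV}, whereas in Theorem \ref{thm:doa} the logarithmic order of the tail suffices.

In the example of Theorem \ref{thm:lattice}, the fractional part of $\log_2V$ is nearly conserved while $V$ is small. The periodic factors then survive, and since $\alpha_*<1$ they also affect the smallest rate. We do not classify the QSDs of arithmetic environments for $\alpha<1$.

\section{Proofs of the main results}\label{sec:proofs}

We use Theorems \ref{thm:eigen} and \ref{thm:ratio}, whose proofs in Section \ref{sec:concave} rely on this section only through Proposition \ref{prop:bidual}.

\subsection{Proof of Proposition \ref{prop:bidual}}
For $x\in(0,1]$, one has $\varphi^{-1}(v)\le x$ if and only if $v\le\varphi(x)$, and the same holds with strict inequalities. By induction,
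\[
\{V_n\le x\}=\{V_0\le\varphi_1\circ\cdots\circ\varphi_n(x)\}.
\]
Similarly, $V^y_n<x$ if and only if the numbers $x$, $\varphi_n(x)$, \dots, $\varphi_1\circ\cdots\circ\varphi_n(x)$ all exceed $y$. Reversing the order of the i.i.d.\ maps $\varphi_1,\dots,\varphi_n$ gives \eqref{siegmund}, \eqref{reflected} and the first equality in \eqref{transfer}.

Given the environment and $Z_0=k$, the generating function of $Z_n$ is $(f_1\circ\cdots\circ f_n)^k$. Since $f_1\circ\cdots\circ f_n(1-x)=1-\varphi_1\circ\cdots\circ\varphi_n(x)$, averaging gives the second equality in \eqref{transfer}. The third is the definition of $\mu_n$. \qed

\subsection{Proof of Theorem \ref{thm:qsd}}
By \eqref{transfer}, $\nu$ is a QSD with rate $\rho$ if and only if $\cP H_\nu=\rho H_\nu$. In that case $\rho\ge\gamma$ by Theorem \ref{thm:eigen}-i), and we have seen that $\rho<1$.

Conversely, let $\rho=\kappa(\alpha)$ with $\alpha\in(0,\alpha_*]$. The function $1-(1-s)^\alpha$ is the generating function of a law $\mu$ on $\NN$, and $H_\mu=e_\alpha$. By \eqref{transfer}, $\cP^ne_\alpha/\cP^ne_\alpha(1)=H_{\mu_n}$. The function $h_\alpha\in\cC$ of Theorem \ref{thm:eigen}-ii) is a pointwise limit of mixtures of these functions. By the continuity theorem, $h_\alpha=H_\nu$ for a law $\nu$ on $\NN$, and $\nu$ is a QSD with rate $\rho$.

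Under the assumptions of ii), Theorem \ref{thm:eigen}-iii) gives uniqueness, and shows that $H_\nu$ is regularly varying at $0$ with index $\alpha$. For $\alpha<1$, Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT} then gives $\bar\nu(k)\sim H_\nu(1/k)/\Gamma(1-\alpha)$. \qed

\subsection{Proofs of Theorem \ref{thm:doa} and Corollary \ref{cor:yaglom}}

\begin{lemma}\label{lem:limits}
Let $\mu$ be a law on $\NN$.
\begin{itemize}
\item[i)] If $\mu_n\to\nu$, then $\nu$ is a QSD, and $\PP_\mu(Z_{n+1}>0)/\PP_\mu(Z_n>0)$ converges to its rate.
\item[ii)] If $\cP^{n+1}H_\mu(x)/\cP^nH_\mu(x)\to\rho<1$ for every $x\in(0,1]$, then $(\mu_n)$ is relatively compact and all its limit points are QSDs with rate $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By \eqref{transfer}, $\cP H_{\mu_n}=r_nH_{\mu_{n+1}}$, where $r_n=\cP H_{\mu_n}(1)$ is the ratio in the statement. It suffices to let $n\to\infty$.

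ii) By \eqref{concave}, every subsequence of $(H_{\mu_n})$ has a further subsequence that converges on $(0,1]$, say to $h$. Since $\cP H_{\mu_n}(x)/H_{\mu_n}(x)\to\rho$, bounded convergence gives $\cP h=\rho h$ on $(0,1]$. Letting $x\to0$ yields $h(0+)=\rho h(0+)$, so $h(0+)=0$. We conclude with the continuity theorem.
\end{proof}

\begin{lemma}\label{lem:tails}
Condition c) of Theorem \ref{thm:doa} holds if and only if $\psi=H_\mu$ satisfies
\begin{equation}\label{index}
\lim_{x\to0}\frac{\log\psi(x)}{\log x}=\alpha\quad\text{if }\alpha<\alpha_*,\qquad\qquad
\liminf_{x\to0}\frac{\log\psi(x)}{\log x}\ge\alpha_*\quad\text{if }\alpha=\alpha_* .
\end{equation}
\end{lemma}

\begin{proof}
From the definition of $H_\mu$ and the identity $\psi(x)=\sum_{i\ge1}x(1-x)^{i-1}\bar\mu(i)$, we get
\[
(1-e^{-1})\bar\mu(k)\le\psi(1/k),\qquad\psi(x)\le x\sum_{i<k}\bar\mu(i)+\bar\mu(k).
\]
Take $k=\lceil1/x\rceil$ in the second bound. For $\theta\in(0,1)$, we see that $\bar\mu(k)=O(k^{-\theta})$ if and only if $\psi(x)=O(x^\theta)$. This settles the case $\alpha=\alpha_*$.

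Let $\alpha<\alpha_*$, and assume these equivalent upper bounds for all $\theta\in(0,\alpha)$. If $\bar\mu(k)\ge k^{-\alpha+o(1)}$, the first inequality gives $\psi(x)\ge x^{\alpha+o(1)}$. Conversely, if $\psi(x)\ge x^{\alpha+o(1)}$, the second inequality with $x=k^{-1-\varepsilon}$ gives
\[
k^{-\alpha-\alpha\varepsilon+o(1)}\le k^{-\alpha-\varepsilon+o(1)}+\bar\mu(k).
\]
As $\alpha<1$ and $\varepsilon>0$ is arbitrary, $\bar\mu(k)\ge k^{-\alpha+o(1)}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:doa}.}
Conditions b) and c) are equivalent by \eqref{transfer}, Lemma \ref{lem:tails} and Theorem \ref{thm:ratio}-i). Condition a) implies the last assertion, and hence b), by Lemma \ref{lem:limits}-i).

Assume b), set $\rho=\kappa(\alpha)$, and fix $x\in(0,1]$. Let $\ell$ be a limit point of $\cP^{n+1}H_\mu(x)/(\rho\,\cP^nH_\mu(x))$. By Theorem \ref{thm:ratio}-ii), $\ell$ lies between $e^{-\alpha d}$ and $e^{(1-\alpha)d}$ for every $d\in\cD$. If $\log m$ is non-lattice, $d$ can be taken arbitrarily close to $0$, so $\ell=1$. If $\alpha=1$, a negative $d$ gives $\ell\ge1$ and a positive $d$ gives $\ell\le1$; both are available when $m$ is not constant. In either case Lemma \ref{lem:limits}-ii) applies, and a) follows from Theorem \ref{thm:qsd}-ii). \qed

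\medskip
\noindent\textbf{Proof of Corollary \ref{cor:yaglom}.}
The law $\delta_k$ satisfies c) with $\alpha=\alpha_*$. So Theorem \ref{thm:doa} applies unless $m$ is constant, in which case $\alpha_*=1$ and $\gamma=m$. In that case $\log m$ is a negative element of $\cD$, so the previous argument still gives $\ell\ge1$. Since $U_n(x)\le m^n\to0$, we also have $\cP^nH_{\delta_k}(x)\sim k\,\cP^ne_1(x)$. Together with $\cP e_1\le me_1$, this gives $\ell\le1$, and we conclude as before. \qed

\subsection{Proof of Theorem \ref{thm:lattice}}
Here $\varphi(x)$ equals $2x-x^2$, $x$ or $x/2$, and $\kappa(\theta)=\frac162^\theta+\frac12+\frac132^{-\theta}$. Hence $\alpha_*=\frac12$ and $\gamma=\frac12+\frac{\sqrt2}3<1$. Let $\widetilde\PP$ be the law of the i.i.d.\ environment obtained by tilting the law of $\xi$ by $m^{1/2}/\gamma$.

Fix $r,s\in[1,2]$, with $r$ a dyadic rational. For a large integer $L$, put
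\[
k=r2^L,\qquad x=s2^{-L},\qquad\psi=H_{\delta_k},\qquad U_i=U_i(x),\qquad S_i=L-\log_2M_i .
\]
Under $\widetilde\PP$, the process $S$ is a symmetric random walk from $L$. It makes each of the steps $\pm1$ with probability $p=\sqrt2/(6\gamma)<\frac14$, and stays put otherwise. Define
\[
A_n(r,s):=\gamma^{-n}\cP^n\psi(x)=\widetilde\EE\big[2^{(S_n-L)/2}\psi(U_n)\big],\qquad K(u):=\sum_{l\in\mathbb Z}2^{l/2}\big(1-e^{-u2^{-l}}\big).
\]
We claim that, for an absolute constant $c_0>0$,
\begin{equation}\label{claim}
\lim_{L\to\infty}\limsup_{n\to\infty}\Big|\frac{n^{3/2}}{c_0L^2}A_n(r,s)-K(rs)\Big|=0 .
\end{equation}

For $a,b\ge1$, let $q_n(a,b)$ be the probability that the walk goes from $a$ to $b$ in $n$ steps while staying positive. By the reflection principle,
\[
q_n(a,b)=\frac2\pi\int_0^\pi\sin(at)\sin(bt)\,(1-2p+2p\cos t)^n\,\dd t .
\]
Hence $q_n(a,b)\le Cab\,(n+1)^{-3/2}$, and $q_n(a,b)\sim c_0ab\,n^{-3/2}$ for fixed $a,b$. Set $I_n=\min_{i\le n}S_i$ and $R=\lfloor\sqrt L\rfloor$. We split $A_n$ according to whether $I_n>R$.

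\smallskip
\emph{Paths with $I_n>R$.} A doubling step multiplies $U_i$ by $2(1-U_i/2)$, and the other steps are linear. Therefore
\[
s2^{-S_n}\Big(1-\sum_{i<n}2^{-S_i}\Big)\le U_n\le s2^{-S_n}.
\]
For $j\ge1$ let $F(j)=2^{(j-L)/2}\psi(s2^{-j})$. Since $\psi(z)\le\min(1,kz)$, we have $F(j)\le4\cdot2^{-|j-L|/2}$. By dominated convergence,
\[
\lim_{n\to\infty}\frac{n^{3/2}}{c_0L^2}\,\widetilde\EE[F(S_n);I_n>R]=\frac{L-R}{L^2}\sum_{j>R}(j-R)F(j),
\]
and the right-hand side tends to $K(rs)$ as $L\to\infty$. By \eqref{concave}, the error made in replacing $U_n$ by $s2^{-S_n}$ is at most
\[
\sum_{i<n}\sum_{l>R}\sum_{j\ge1}q_i(L,l)\,2^{-l}q_{n-i}(l,j)F(j)\le Cn^{-3/2}L^2\sum_{l>R}l^22^{-l}.
\]
This is negligible in \eqref{claim}.

\smallskip
\emph{Paths with $I_n=l\le R$.} At a time when $S_i=l$ we have $U_i\le1$, so $U_n\le2^{l-S_n}$. With $l^-=\max(-l,0)$, our two upper bounds give $U_n\le2\cdot2^{-S_n-l^-}$. On $\{I_n=l,S_n=j\}$ we get
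\[
2^{(S_n-L)/2}\psi(U_n)\le4\cdot2^{-l^-/2}\,2^{-|j-L+l^-|/2}.
\]
By reflection, this event has probability $q_n(1,L+j-2l+1)$ for $j\ge l$. Summing over $j$ and $l$, the contribution of these paths is at most
\[
Cn^{-3/2}\sum_{l\le R}2^{-l^-/2}(L+l^-)\le Cn^{-3/2}LR .
\]
Since $R=o(L)$, the claim \eqref{claim} follows.

\smallskip
The function $K$ is continuous and positive on $(0,\infty)$, and $K(2u)=\sqrt2K(u)$. Suppose that $K(rs)K(1)=K(r)K(s)$ for all $r,s$ as above. This identity would extend to all $r,s>0$ and force $K(u)=K(1)\sqrt u$. But with $\omega=2\pi/\log2$,
\[
\int_1^2K(u)\,u^{-3/2-\mathrm i\omega}\,\dd u=\int_0^\infty(1-e^{-v})\,v^{-3/2-\mathrm i\omega}\,\dd v=-\Gamma(-\tfrac12-\mathrm i\omega)\ne0,
\]
whereas the first integral vanishes for a multiple of $\sqrt u$. We can therefore choose $r,s$ with $K(rs)K(1)\ne K(r)K(s)$.

By \eqref{claim}, we can then fix $L$ so large that
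\[
\frac{A_n(r,s)A_n(1,1)}{A_n(r,1)A_n(1,s)}=\frac{H_{\mu'_n}(s2^{-L})\,H_{\mu_n}(2^{-L})}{H_{\mu'_n}(2^{-L})\,H_{\mu_n}(s2^{-L})}
\]
stays away from $1$ as $n\to\infty$. Here $\mu_n$ and $\mu'_n$ are the conditional laws started from $2^L$ and $r2^L$ individuals. The four factors on the right are at least $2^{-L}$, and they are Lipschitz functions of the laws for the total variation distance. Hence $\liminf_n\|\mu_n-\mu'_n\|_{\mathrm{TV}}>0$.

Finally, $0\in\cD$ because $\PP(m=1)>0$. By Theorem \ref{thm:ratio} and Lemma \ref{lem:limits}-ii), both sequences converge along a common subsequence to QSDs with rate $\gamma$. These two limits are distinct. \qed

\section{Random concave maps and Siegmund duality}\label{sec:concave}

In this section we study the chains $U$ and $V$ for themselves. We no longer use the fact that $\varphi$ comes from a generating function. We need only its properties listed in Section \ref{sec:prelim}, and the following consequence of \eqref{standing}:
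\begin{equation}\label{nonlinear}
\PP\big(\varphi(\delta)<m\delta\big)>0\qquad\text{for every }\delta\in(0,1].
\end{equation}
By \eqref{siegmund}, $\cP$ is the action of the chain $V$ on distribution functions. The first theorem thus describes the QSDs of $V$ that have a nonincreasing density. The second is a ratio limit theorem for $\PP(V_n\le x)$.

\begin{theorem}\label{thm:eigen}\
\begin{itemize}
\item[i)] If $h\in\cC$ and $\cP h=\rho h$, then $\rho\ge\gamma$.
\item[ii)] Let $\gamma<1$ and $\alpha\in(0,\alpha_*]$. There is $h_\alpha\in\cC$ with $h_\alpha(1)=1$ and $\cP h_\alpha=\kappa(\alpha)h_\alpha$ which is a pointwise limit of countable mixtures of the functions $\cP^ne_\alpha/\cP^ne_\alpha(1)$, $n\ge0$.
\item[iii)] If moreover $\log m$ is non-arithmetic or $\alpha=1$, every $h\in\cC$ with $\cP h=\kappa(\alpha)h$ is a multiple of $h_\alpha$, and $h_\alpha$ is regularly varying at $0$ with index $\alpha$.
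\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:ratio}
Let $\gamma<1$, $\alpha\in(0,\alpha_*]$, $\rho=\kappa(\alpha)$ and $\psi\in\cC$.
\begin{itemize}
\item[i)] One has $(\cP^n\psi(1))^{1/n}\to\rho$ if and only if \eqref{index} holds.
\item[ii)] In that case, for all $x\in(0,1]$ and $d\in\cD$, every limit point in $[0,\infty]$ of $\cP^{n+1}\psi(x)/(\rho\,\cP^n\psi(x))$ lies between $e^{-\alpha d}$ and $e^{(1-\alpha)d}$.
\end{itemize}
\end{theorem}

\subsection{Supersolutions and existence}

\begin{lemma}\label{lem:super}
Let $h\in\cC$ and $\rho>0$ satisfy $\cP h\le\rho h$.
\begin{itemize}
\item[i)] Every limit point $\theta$ of $\log h(x)/\log x$ as $x\to0$ lies in $[0,1]$ and satisfies $\kappa(\theta)\le\rho$.
\item[ii)] If $\rho<1$, then $h(x)\le Cx^{c}h(1)$ on $[0,1]$, where $c,C$ depend only on $\rho$ and the law of $\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By \eqref{concave}, the function $G(y)=\log h(e^{-y})$ is nonincreasing and $1$-Lipschitz on $[0,\infty)$. Thus $\theta\in[0,1]$. Let $L\to\infty$ along a sequence such that $-G(L)/L\to\theta$. Set $X=\log m$ and $X_y=y+\log\varphi(e^{-y})$. For each realisation of $\varphi$, the function $y\mapsto X_y$ is bounded and tends to $X$ as $y\to\infty$. By Jensen's inequality,
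\[
\rho\ge\frac1L\int_0^L\frac{\cP h(e^{-y})}{h(e^{-y})}\,\dd y\ge\EE\Big[\exp\Big(\frac1L\int_0^L\big(G(y-X_y)-G(y)\big)\dd y\Big)\Big].
\]
For each realisation, the Lipschitz property shows that the inner integral equals
\[
\int_{|X|}^L\big(G(y-X)-G(y)\big)\dd y+o(L)=-XG(L)+o(L)=\theta XL+o(L).
\]
Fatou's lemma gives $\rho\ge\EE[e^{\theta X}]=\kappa(\theta)$.

ii) Choose $N$ with $\rho^N\le\frac14$, and then $t\in(0,1)$ with $\PP(U_N(1)\ge t)\ge\frac12$. By \eqref{linear},
\[
\tfrac12h(tx)\le\cP^Nh(x)\le\tfrac14h(x)\qquad\text{for all }x\in[0,1].
\]
Hence $h(t^j)\le2^{-j}h(1)$ for all $j$, and the bound follows by monotonicity.
\end{proof}

Theorem \ref{thm:eigen}-i) follows from Lemma \ref{lem:super}-i). For $\alpha=1$, the next lemma is the known exponential order of the survival probability, see \cite{Dekking,Liu}.

\begin{lemma}\label{lem:rate}
For $\alpha\in(0,1]$, the numbers $a_n=\cP^ne_\alpha(1)$ satisfy $a_n^{1/n}\to\inf_{[0,\alpha]}\kappa$.
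\end{lemma}

\begin{proof}
By \eqref{linear} and the Markov property, $a_{n+j}\ge a_na_j>0$. So $a_n^{1/n}$ has a limit $\rho_0$. For $\theta\in[0,\alpha]$ we have $a_n\le\cP^ne_\theta(1)\le\kappa(\theta)^n$, whence $\rho_0\le\inf_{[0,\alpha]}\kappa$.

For $\rho>\rho_0$, the function $h=\sum_{n\ge0}\rho^{-n}\cP^ne_\alpha$ belongs to $\cC$, and satisfies $\cP h\le\rho h$ and $h\ge e_\alpha$. Lemma \ref{lem:super}-i) then provides $\theta\in[0,\alpha]$ with $\kappa(\theta)\le\rho$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:eigen}-ii).}
Set $\rho=\kappa(\alpha)$. For $\eta>0$ and $N\in\NN$, consider
\[
F=\sum_{n\ge0}e^{-\eta|n-N|}\rho^{-n}\cP^ne_\alpha .
\]
The series converges uniformly by \eqref{linear}, so $F\in\cC$. Shifting the index gives
\begin{equation}\label{almost}
\rho e^{-\eta}\big(F-e^{-\eta N}e_\alpha\big)\le\cP F\le\rho e^{\eta}F .
\end{equation}
By Lemma \ref{lem:rate}, $F(1)\ge\rho^{-N}a_N=e^{o(N)}$. We can thus let $\eta\to0$ and $N\to\infty$ in such a way that $e^{-\eta N}/F(1)\to0$. By \eqref{concave}, along a subsequence $F/F(1)$ converges pointwise to a concave nondecreasing function $h_\alpha$.

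For small $\eta$ we have $\cP F\le\frac{1+\rho}2F$. Lemma \ref{lem:super}-ii) then gives $h_\alpha(x)\le Cx^c$, so that $h_\alpha\in\cC$. Passing to the limit in \eqref{almost} yields $\cP h_\alpha=\rho h_\alpha$. \qed

\medskip
The function $\cP^ne_\alpha(x)/x^\alpha=\EE[(U_n(x)/x)^\alpha]$ is nonincreasing in $x$. The construction therefore also gives
\begin{equation}\label{power}
h_\alpha(x)/h_\alpha(y)\le(x/y)^\alpha,\qquad0<y\le x\le1 .
\end{equation}

\subsection{The reflected bidual chain and uniqueness}
Fix $\rho\in(0,1)$, and define the Green function of $V$ reflected at $y$ by
\[
\mathcal G_y(x):=\sum_{n\ge0}\rho^{-n}\,\PP(V^y_n<x),\qquad0<y<x\le1 .
\]
The next lemma is a boundary Harnack inequality. It compares every solution in $\cC$ of $\cP h=\rho h$ with this one function, uniformly in $y$.

\begin{lemma}\label{lem:harnack}
Let $h,\hat h\in\cC$ satisfy $\cP h=\rho h$ and $\cP\hat h=\rho\hat h$. There is a constant $C$, depending only on $\rho$ and the law of $\varphi$, such that for all $0<y<x\le1$,
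\begin{gather}
\rho\,\frac{h(x)}{h(y)}\le\mathcal G_y(x)\le C\,\frac{h(x)}{h(y)},\label{harnack1}\\
\Big|\frac{h(x)}{h(y)}-\frac{\hat h(x)}{\hat h(y)}\Big|\le\frac{\mathcal G_y(x)}\rho\,\sup_{0\le t\le1}\Big|\frac{h(ty)}{h(y)}-\frac{\hat h(ty)}{\hat h(y)}\Big|.\label{harnack2}
\end{gather}
\end{lemma}

\begin{proof}
Write $U_n=U_n(x)$ and $T=\inf\{n\ge0:U_n\le y\}$. By \eqref{reflected},
\[
\mathcal G:=\mathcal G_y(x)=\sum_{n\ge0}\rho^{-n}\,\PP(T>n).
\]
For $R>1$, let $\mathcal G^{R}$ be the same sum with $\PP(T>n,\,U_n\le Ry)$ in place of $\PP(T>n)$.

We first bound $\mathcal G^R$. Since $\gamma\le\rho<1$, we have $\PP(m<1)>0$. Choose $b,\delta\in(0,1)$ such that the event $\{m\le b,\ \varphi(1)\ge\delta\}$ has probability $p>0$. On this event, $\delta z\le\varphi(z)\le bz$ for all $z$. The process $\rho^{-n}h(U_n)$ is a nonnegative martingale, and $h(\delta y)\ge\delta h(y)$. Optional stopping therefore gives
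\[
\EE\big[\rho^{-T};\,T<\infty,\,U_T\ge\delta y\big]\le\frac{h(x)}{\delta h(y)} .
\]
Choose $j=j(R)$ with $Rb^j\le1$. Suppose that $T>n$, that $U_n\le Ry$, and that the next $j$ maps all lie in the above event. Then $T\le n+j$ and $U_T\ge\delta y$. Hence
\[
p^j\,\PP(T>n,\,U_n\le Ry)\le\PP(n<T\le n+j,\,U_T\ge\delta y).
\]
Multiply by $\rho^{-n}$, which is at most $\rho^{-T}$ on the last event, and sum over $n$. We obtain
\begin{equation}\label{near}
\mathcal G^R\le\frac{j}{\delta p^j}\,\frac{h(x)}{h(y)} .
\end{equation}
The choice $R=1/y$ shows that $\mathcal G<\infty$.

Next we show that a fixed $R$ already accounts for a positive fraction of $\mathcal G$. Set $\rho'=(1+\rho)/2$, and fix $R>1$ such that $\PP(\varphi(1)\ge1/R)\ge\rho'$. Since $U_{n+1}\ge U_n\varphi_{n+1}(1)$,
\[
\PP(T>n+1)\ge\rho'\,\PP(T>n,\,U_n>Ry).
\]
Summing gives $\mathcal G\ge(\rho'/\rho)(\mathcal G-\mathcal G^R)$. As $\mathcal G$ is finite, it follows that $\mathcal G\le\frac{\rho'}{\rho'-\rho}\,\mathcal G^R$. With \eqref{near}, this is the upper bound in \eqref{harnack1}.

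Finally, $\mathcal G<\infty$ implies $\rho^{-n}\PP(T>n)\to0$. Since $h$ is bounded, optional stopping now gives the equality
\[
h(x)=\EE\big[\rho^{-T}h(U_T)\big],
\]
and the same holds for $\hat h$. Moreover $U_T\le y$, and $\EE[\rho^{-T}]=1+(\rho^{-1}-1)\mathcal G\le\mathcal G/\rho$ because $\mathcal G\ge1$. The lower bound in \eqref{harnack1} and the inequality \eqref{harnack2} follow.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:eigen}-iii).}
Let $\rho=\kappa(\alpha)$, and let $h\in\cC$ satisfy $\cP h=\rho h$. Apply \eqref{harnack1} to $h$ and to $h_\alpha$, and then use \eqref{power}. This gives
\begin{equation}\label{domination}
h(x)/h(y)\le C(x/y)^\alpha,\qquad0<y\le x\le1 .
\end{equation}

We show first that $h$ is regularly varying. By \eqref{concave}, any sequence tending to $0$ has a subsequence $(y_j)$ along which $h(ty_j)/h(y_j)$ converges locally uniformly in $t\in(0,\infty)$. Call the limit $g(t)$. Then $g(1)=1$, the function $g(t)/t$ is nonincreasing, and $g(t)\le Ct^\alpha$ for $t\ge1$.

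For fixed $t$ we have $\varphi(ty_j)/y_j\to mt$. By \eqref{domination}, the ratio $h(\varphi(ty_j))/h(y_j)$ is bounded by the integrable variable $C\max\{1,(mt)^\alpha\}$. Dominated convergence gives
\[
\EE[g(mt)]=\rho\,g(t),\qquad t>0 .
\]
By convexity, $\alpha$ is the smallest real root of $\kappa(\theta)=\rho$, and there is at most one other root. Let $\mathbb G$ be the closed group generated by the support of $\log m$. By Theorem \ref{thm:deny}, on $\{t:\log t\in\mathbb G\}$ the function $g$ is a nonnegative combination of the powers of $t$ given by these roots. The bound $g(t)\le Ct^\alpha$ for $t\ge1$ excludes the larger root. Hence $g(t)=t^\alpha$ whenever $\log t\in\mathbb G$.

If $\log m$ is non-arithmetic, then $\mathbb G=\mathbb R$. If $\alpha=1$, the monotone function $g(t)/t$ equals $1$ at arbitrarily small and arbitrarily large points, and so everywhere. In both cases $g=e_\alpha$. Consequently
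\[
h(ty)/h(y)\longrightarrow t^\alpha\qquad\text{as }y\to0,
\]
and by monotonicity the convergence is uniform in $t\in[0,1]$. This applies in particular to $h_\alpha$.

Now apply \eqref{harnack2} with $\hat h=h_\alpha$, and bound $\mathcal G_y(x)$ by $Ch_\alpha(x)/h_\alpha(y)$. With $r=h/h_\alpha$, we obtain $r(x)/r(y)\to1$ as $y\to0$, for every $x\in(0,1]$. Thus $r$ is constant. \qed

\subsection{Proof of Theorem \ref{thm:ratio}}
Assume first \eqref{index}. Then
\begin{equation}\label{upper}
\psi\le C_\theta\,e_\theta\qquad\text{for every }\theta\in(0,\alpha).
\end{equation}
By \eqref{linear} and the continuity of $\kappa$, we get $\limsup(\cP^n\psi(1))^{1/n}\le\rho$. If $\alpha<\alpha_*$, then $\psi\ge c_\theta e_\theta$ for all $\theta\in(\alpha,\alpha_*)$. If $\alpha=\alpha_*$, we use $\psi\ge\psi(1)e_1$ instead. In both cases Lemma \ref{lem:rate} gives the matching lower bound.

For the rest of the proof we assume only that $(\cP^n\psi(1))^{1/n}\to\rho$.

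\smallskip
\emph{Step 1: the bound \eqref{upper} holds.} Let $\theta\in(0,\alpha)$, so that $\kappa(\theta)>\rho$. The function $h=\sum_n\kappa(\theta)^{-n}\cP^n\psi$ belongs to $\cC$, dominates $\psi$, and satisfies $\cP h\le\kappa(\theta)h$. Since $\kappa>\kappa(\theta)$ on $[0,\theta)$, Lemma \ref{lem:super}-i) gives $\liminf_{x\to0}\log h(x)/\log x\ge\theta$. The same is then true for $\psi$. As $\theta<\alpha$ is arbitrary, \eqref{upper} follows. This proves \eqref{index} when $\alpha=\alpha_*$.

\smallskip
\emph{Step 2: negligible events.} Fix $x\in(0,1]$, and write $U_n=U_n(x)$ and $u_n=\EE[\psi(U_n)]=\cP^n\psi(x)$. By \eqref{concave}, $u_n^{1/n}\to\rho$. Let $\mathbb Q_n$ be the probability with density $\psi(U_n)/u_n$ with respect to $\PP$. Let $\widetilde\PP$ be the law under which the maps $\varphi_i$ are i.i.d., with the law of $\varphi$ tilted by $m^\alpha/\rho$.

Consider events $B_n$ depending on $\varphi_1,\dots,\varphi_n$. We claim that
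\begin{equation}\label{negligible}
\EE[U_n^\alpha;B_n]\le(\rho e^{-c})^n\ \text{ for some $c>0$ and all large $n$}\quad\Longrightarrow\quad\mathbb Q_n(B_n)\to0 .
\end{equation}
Indeed, \eqref{upper} and Jensen's inequality give $\mathbb Q_n(B_n)\le C_\theta(\rho e^{-c})^{n\theta/\alpha}/u_n$, which tends to $0$ if $\theta$ is close enough to $\alpha$. Since $\EE[U_n^\alpha;B_n]\le\EE[M_n^\alpha;B_n]=\rho^n\widetilde\PP(B_n)$, the hypothesis of \eqref{negligible} holds whenever $\widetilde\PP(B_n)$ decays exponentially.

\smallskip
\emph{Step 3: end of the proof of i).} Let $\alpha<\alpha_*$ and $x=1$. If \eqref{index} fails, then by Step 1 there are $a>0$ and points $z\to0$ such that $\psi(z)\le z^{\alpha+a}$. Under $\widetilde\PP$, the variable $\log m$ has a finite Laplace transform near $0$, and its mean is $-v:=\kappa'(\alpha)/\rho<0$. Fix $\varepsilon\in(0,av/2)$ and put $n=\lfloor v^{-1}\log(1/z)\rfloor$. By Chernoff's bound and Step 2, the event $E_n=\{|\log M_n+vn|\le\varepsilon n\}$ satisfies $\mathbb Q_n(E_n)\to1$.

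On $E_n$ we have $U_n\le ze^{v+\varepsilon n}$. By \eqref{concave},
\[
\psi(U_n)\le e^{v+\varepsilon n}\psi(z)\le e^{v+\varepsilon n-(\alpha+a)vn}\qquad\text{on }E_n .
\]
By Markov's inequality, $\PP(E_n)\le\rho^ne^{\alpha(v+\varepsilon)n}$. Altogether,
\[
u_n\,\mathbb Q_n(E_n)\le e^v\rho^ne^{(2\varepsilon-av)n}.
\]
This contradicts $u_n^{1/n}\to\rho$.

\smallskip
\emph{Step 4: frequencies of words.} Fix $\delta\in(0,1)$, and let $N_n$ be the number of indices $i<n$ with $U_i>\delta$. By \eqref{nonlinear},
\[
\rho_\delta:=\EE\big[(\varphi(\delta)/\delta)^\alpha\big]<\rho .
\]
We have $\cP e_\alpha\le\rho_\delta e_\alpha$ on $(\delta,1]$, and $\cP e_\alpha\le\rho e_\alpha$ everywhere. Hence $\rho^{-n}(\rho/\rho_\delta)^{N_n}U_n^\alpha$ is a supermartingale, and for $\varepsilon>0$,
\[
\EE[U_n^\alpha;N_n\ge\varepsilon n]\le\rho^n(\rho_\delta/\rho)^{\varepsilon n}.
\]
By \eqref{negligible}, $N_n/n\to0$ in $\mathbb Q_n$-probability.

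Call a sequence of $j$ maps a \emph{word} of length $j$. Let $W$ be a measurable set of such words, and write $\PP(W)$ and $\widetilde\PP(W)$ for the probabilities that $(\varphi_1,\dots,\varphi_j)\in W$. Consider the proportion of indices $i\le n-j$ such that $(\varphi_{i+1},\dots,\varphi_{i+j})\in W$. Under $\widetilde\PP$, it deviates from $\widetilde\PP(W)$ by more than $\varepsilon$ with exponentially small probability; this follows from Hoeffding's inequality on each residue class modulo $j$. By Step 2, this proportion tends to $\widetilde\PP(W)$ in $\mathbb Q_n$-probability. Combining the two convergences, we get
\begin{equation}\label{count}
J_n(W):=\sum_{i=0}^{n-j}\EE\big[\psi(U_n);\ U_i\le\delta,\ (\varphi_{i+1},\dots,\varphi_{i+j})\in W\big]=nu_n\big(\widetilde\PP(W)+o(1)\big).
\end{equation}

\smallskip
\emph{Step 5: exchanging two words.} Write $d=s'-s$, with $s$ and $s'$ in the supports of $\log M_j$ and $\log M_{j+1}$. Fix $\eta>0$. For a word $w$, let $\varphi_w$ be the composition of its maps, the first one being applied first, and let $m_w=\varphi_w'(0)$. Let $W$ be the set of words of length $j$ such that
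\[
e^{s-\eta}\le\varphi_w(\delta)/\delta\le m_w\le e^{s+\eta}.
\]
Define $W'$ in the same way, with length $j+1$ and with $s'$ in place of $s$. Since $\varphi_w(\delta)/\delta\uparrow m_w$ as $\delta\downarrow0$, we can choose $\delta$ such that $\PP(W)$ and $\PP(W')$ are positive.

For $w\in W$, $w'\in W'$ and $0<z\le\delta$, the ratio $\varphi_{w'}(z)/\varphi_w(z)$ lies in $[e^{d-2\eta},e^{d+2\eta}]$. By the Markov property, the $i$-th terms of $J_n(W)$ and $J_{n+1}(W')$ are respectively
\[
\EE\Big[\int_W\cP^{n-i-j}\psi\big(\varphi_w(U_i)\big)\PP(\dd w);\,U_i\le\delta\Big]
\quad\text{and}\quad
\EE\Big[\int_{W'}\cP^{n-i-j}\psi\big(\varphi_{w'}(U_i)\big)\PP(\dd w');\,U_i\le\delta\Big].
\]
Both sums run over $0\le i\le n-j$, and the same function $\cP^{n-i-j}\psi\in\cC$ appears in both terms. Applying \eqref{concave} to this function gives
\begin{equation}\label{swap}
e^{-2\eta}\min(1,e^d)\le\frac{J_{n+1}(W')/\PP(W')}{J_n(W)/\PP(W)}\le e^{2\eta}\max(1,e^d).
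\end{equation}

By the definition of $\widetilde\PP$, the ratio $\widetilde\PP(W)/\PP(W)$ is within a factor $e^{\eta}$ of $\rho^{-j}e^{\alpha s}$. Likewise, $\widetilde\PP(W')/\PP(W')$ is within a factor $e^{\eta}$ of $\rho^{-j-1}e^{\alpha s'}$. By \eqref{count}, the middle term of \eqref{swap} is therefore within a factor $e^{2\eta+o(1)}$ of $e^{\alpha d}\,u_{n+1}/(\rho u_n)$. Every limit point of $u_{n+1}/(\rho u_n)$ thus lies in
\[
\big[e^{-4\eta}e^{-\alpha d}\min(1,e^d),\ e^{4\eta}e^{-\alpha d}\max(1,e^d)\big].
\]
Letting $\eta\to0$ proves ii). \qed

\end{document}
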